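\documentclass[oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}

\begin{document}
\title[The supercritical Lazer--McKenna conjecture]{Boundary layers along minimal hypersurfaces and the supercritical Lazer--McKenna conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary: 35J61, 35B25; Secondary: 35B33, 53A10.}
\keywords{Lazer--McKenna conjecture, supercritical exponent, boundary layer, resonance, minimal hypersurface}

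\begin{abstract}
We prove the Lazer--McKenna conjecture for the Dirichlet problem $-\Delta u=\lambda u+u_+^p-A\varphi_1$ in generic domains, with no upper bound on $p$ and no symmetry assumption. In a generic smooth bounded domain of $\R^N$, $4\le N\le 8$, the number of solutions tends to infinity as $A\to\infty$ outside a set of finite measure. In every dimension $N\ge3$, it is unbounded in a generic $C^{1,\alpha}$ domain. The solutions concentrate along weighted minimal hypersurfaces of the boundary. In the smooth case, infinitely many of these are supplied by Song's solution of Yau's conjecture.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{The problem}
Let $\Omega\subset\R^N$, $N\ge3$, be a bounded domain, with first Dirichlet eigenvalue $\lambda_1$ and normalized eigenfunction $\varphi_1>0$. For $p>1$ and $\lambda<\lambda_1$, we consider the Ambrosetti--Prodi problem
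\begin{equation}\label{eq}
-\Delta u=\lambda u+u_+^p-A\varphi_1\ \ \text{in }\Omega,\qquad u=0\ \ \text{on }\partial\Omega .
\end{equation}
We write $n(A)\le\infty$ for the number of its bounded weak solutions. The superlinear Lazer--McKenna conjecture (see \cite{LM,DY1}) predicts that $n(A)$ is unbounded as $A\to\infty$. It is usually stated under a growth restriction, here $p\le\frac{N+2}{N-2}$. Our aim is to remove this restriction.

\subsection{Formal asymptotics as $A\to\infty$}
Suppose that $\Omega$ is smooth, and put
\[
b=|\nabla\varphi_1|\ \text{ on }\partial\Omega,\qquad \kappa=\lambda_1-\lambda,\qquad A=\kappa\,\eps^{-\frac{p+1}{p-1}}.
\]
One solution of \eqref{eq} is $-A\varphi_1/\kappa$. We look for another one which differs from it mainly within distance $O(\eps)$ of a hypersurface $\Gamma$ of $\partial\Omega$. In each plane normal to $\Gamma$, the rescaled difference should solve
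\begin{equation}\label{limit}
-\Delta v=(v-r)_+^p\ \ \text{in }\mathbb H=\{(t,r):r>0\},\qquad v(t,0)=0 .
\end{equation}
This problem is planar, hence subcritical for every $p$. Undoing the scaling, one finds that the energy of such a layer is proportional to
\[
\mathcal W(\Gamma)=\int_\Gamma b^{\frac4{p+1}}\,d\mathcal H^{N-2}.
\]
By a \emph{critical hypersurface} we mean a closed, connected, smoothly embedded hypersurface of $\partial\Omega$ which is a critical point of $\mathcal W$. It is \emph{non-degenerate} if the second variation has trivial kernel.

\subsection{Known results}
For subcritical $p$, Dancer and Yan proved the conjecture for the nonlinearity $|u|^p$ in \cite{DY1} and for \eqref{eq} in \cite{DY2}. The critical case of \eqref{eq} was studied in \cite{LYY,WY,Druet}, and the planar exponential case in \cite{dPM}. The solutions in these papers concentrate at points, and the profiles behind them do not exist for supercritical exponents. In that range, the conjecture was proved for $|u|^p$ in partially symmetric domains \cite{DY3}, where the dimension can be lowered. Solutions concentrating on a given non-degenerate interior submanifold were constructed in \cite{KMM}, and clustered layers in the plane in \cite{Ren}. We know of no earlier multiplicity result of Lazer--McKenna type for a fixed supercritical exponent in domains without symmetry.

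Our starting point is the work of Sourdis \cite{S} on a one-dimensional problem of this type from fluid mechanics. He builds boundary layers out of a non-degenerate unstable profile, and observes that resonance must be expected in higher dimensions. Karali and Sourdis \cite[App.~B]{KS} suggested that resonant boundary layers might yield the conjecture for supercritical exponents. We carry out a version of this suggestion, with layers of codimension two and with a geometric source of multiplicity.

\subsection{The main results}
Fix a smooth bounded domain $\Omega_0$ and consider the domains $\Omega=\iota(\Omega_0)$, where $\iota:\overline\Omega_0\to\R^N$ is an embedding. A property holds for a \emph{generic smooth domain} if it holds on a residual subset of the Baire space of smooth embeddings. A \emph{generic $C^{1,\alpha}$ domain} is defined in the same way, using the embeddings which are $C^{1,\alpha}$ limits of smooth ones.

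\begin{thm}\label{main}
Let $p>1$ be arbitrary.
\begin{enumerate}
\item[(i)] Suppose that $4\le N\le8$, or that $N=3$ and some component of $\partial\Omega_0$ is not a topological sphere. For a generic smooth domain and every $\lambda<\lambda_1$, there is a set $E\subset(0,\infty)$ of finite Lebesgue measure such that
\[
n(A)\to\infty\quad\text{as }A\to\infty,\ A\notin E .
\]
\item[(ii)] Let $N\ge3$, $0<\alpha<1$ and $\lambda\in\R$. For a generic $C^{1,\alpha}$ domain among those with $\lambda_1>\lambda$, we have $\limsup_{A\to\infty}n(A)=\infty$.
\end{enumerate}
\end{thm}

Both parts come from the next result, which involves no genericity.

\begin{thm}\label{layer}
Let $\Omega\subset\R^N$, $N\ge3$, be a smooth bounded domain, and let $p>1$, $\lambda<\lambda_1$. Let $\Gamma$ be a non-degenerate critical hypersurface. There is a set $E_\Gamma\subset(0,\infty)$ of finite measure such that, for $A\notin E_\Gamma$, problem \eqref{eq} has a non-degenerate classical solution $u$ whose positivity set $\{u>0\}$ is at Hausdorff distance $O(\eps)$ from $\Gamma$.
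\end{thm}

In particular, the conclusion of Theorem \ref{main}(i) holds, in any dimension, for every smooth domain with infinitely many non-degenerate critical hypersurfaces.

\subsection{Method of proof}
We construct an approximate solution whose error is an arbitrarily high power of $\eps$. We then show that the eigenvalues of the linearization cross zero in one direction only, so that resonant values of $A$ are rare. This scheme is due to Malchiodi and Montenegro \cite{MM}. Concentration on minimal submanifolds of the boundary was obtained for other problems in \cite{MaM,dPMP}.

Three features of \eqref{eq} need attention. First, the profile must be non-degenerate. Solutions of \eqref{limit} are travelling vortex pairs of the Euler equations. For their existence see \cite{Yang,ACJSW}, and for recent work on their rigidity see \cite{AJQZ,dPMW}. We include a short proof of what we need, which counts nodal domains in the spirit of Lin \cite{Lin}. Second, the profile decays only algebraically. We avoid matched expansions by inverting the outer operator exactly at each step. Third, $u_+^p$ is not smooth, while the construction takes many tangential derivatives. A partial hodograph transformation, as in \cite{KN}, removes this obstacle.

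\subsection{What remains open}
We do not prove the conjecture in every domain, nor for all large $A$. Generic smooth domains are not covered if $N\ge9$, or if $N=3$ and all boundary components are spheres. In these cases we lack infinitely many smooth embedded critical hypersurfaces. Our non-degeneracy proof does not apply to the nonlinearity $|u|^p$.

\subsection{Outline and notation}
Section \ref{secap} constructs the approximate solution, and Section \ref{seclin} studies the linearization. Theorems \ref{layer} and \ref{main} are proved in Sections \ref{secex} and \ref{secmain}. The appendix treats \eqref{limit}.

We fix $0<\gamma<\min\{1,p-1\}$. The letters $c,C$ denote positive constants independent of $\eps$, which is always small. As in \cite{Burton}, a function of $(t,r)$ is also regarded as a function of $x=(t,x')\in\R\times\R^3$, with $r=|x'|$. All functions on $\R^4$ are of this kind, and $\Delta_x=\partial_t^2+\partial_r^2+\frac2r\partial_r$.

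\section{Construction of an approximate solution}\label{secap}

\subsection{The profile}
The substitution $v=rU$ turns \eqref{limit} into
\begin{equation}\label{eqU}
-\Delta_xU=f(r,U):=r^{p-1}(U-1)_+^p\quad\text{in }\R^4 .
\end{equation}
The following is proved in Appendix \ref{app}.

\begin{pro}\label{profile}
Equation \eqref{eqU} has a positive solution $U\in C^{2,\gamma}(\R^4)$, even in $t$, with the following properties.
\begin{enumerate}
\item[(a)] $U(0)>1$, $\nabla U\ne0$ on $\{U=1\}$, and $\nabla^jU=O(|x|^{-2-j})$ at infinity for all $j\ge0$.
\item[(b)] Let $V=f_U(r,U)$. The eigenvalues of $-\Delta_x\psi=\nu V\psi$ in $\dot H^1(\R^4)$ satisfy $\nu_1^*<1=\nu_2^*<\nu_3^*$, and $Z=U_t$ is an eigenfunction for $\nu_2^*$.
\end{enumerate}
\end{pro}

The potential $V$ has compact support. Differentiating \eqref{eqU} shows that $Z\in C^{2,\gamma}$, and that $U$ is of class $C^{3,\gamma}$ in $\{r>0\}$. By the Fredholm alternative, if $F\in C^{0,\gamma}$ has compact support and $\int FZ=0$, then $(-\Delta_x-V)\psi=F$ has a unique solution in $\dot H^1$ with $\int V\psi Z=0$. This solution is $O(|x|^{-2})$.

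\subsection{Coordinates near $\Gamma$}
Choose a smooth $\omega>0$ on $\overline\Omega$ which equals $b^{\frac{p-1}{p+1}}$ on $\partial\Omega$. With $u=\kappa^{-1}A\varphi_1(W-1)$, problem \eqref{eq} becomes
\begin{equation}\label{eqW}
\eps^2\cA W=\omega^{-2}(\varphi_1/\eps)^{p-1}(W-1)_+^p,\qquad \cA W=\frac{(-\Delta-\lambda)(\varphi_1W)}{\omega^2\varphi_1}.
\end{equation}
Here $\cA=-\Delta_\mu+\kappa\omega^{-2}$, where $\Delta_\mu$ is the weighted Laplacian of the metric $g=\omega^2|dy|^2$ and the measure $d\mu=\varphi_1^2\omega^2dy$. Let $s$ be the $g$-distance to $\partial\Omega$. In a collar we have $g=ds^2+h_s$ and $\varphi_1=(b/\omega)s+O(s^2)$.

For small $\eta\in C^\infty(\Gamma)$, let $\Gamma_\eta$ be the normal graph of $\eta$ in $(\partial\Omega,h_0)$. Let $(\theta,\tau)$ be Fermi coordinates about $\Gamma_\eta$, where $\theta\in\Gamma$ labels the foot point. Fix a small \emph{tube} $\{|\tau|<d,\ s<d\}$. Let $\Phi_\eta$ be a diffeomorphism of $\overline\Omega$ which, in the tube, takes the coordinates $(\theta,\tau,s)$ relative to $\Gamma$ to the same coordinates relative to $\Gamma_\eta$. We obtain it by cutting off the displacement outside the tube, with a cutoff that does not depend on $s$ near $\partial\Omega$. We pull everything back by $\Phi_\eta$, and write $\cA_\eta$ for the resulting operator. Its coefficients are smooth functions of a finite jet of $\eta$.

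If $\Gamma$ is one-sided, we work on its two-sheeted cover and take $\eta$ odd. Since $U$ is even in $t$, each step below commutes with the deck transformation combined with $\tau\mapsto-\tau$. We do not mention this case again.

Let $d\theta$ be the weighted area element of $\Gamma$. In the tube,
\[
d\mu=s^2m\,d\theta\,d\tau\,ds,\qquad \omega^{-2}\varphi_1^{p-1}=\beta s^{p-1},
\]
with $m,\beta$ smooth and positive. On $\{s=0\}$ we have $h^{\tau\tau}=1$ and $h^{\tau\theta}=0$. By the choice of $\omega$, there we also have $\beta=1$, and $m\,d\theta$ is $b^2\omega^{-2}=b^{4/(p+1)}$ times the Euclidean area element of $\{\tau=\mathrm{const}\}$. Thus $H(\eta)=\partial_\tau\log m|_{\tau=s=0}$ is the weighted mean curvature of $\Gamma_\eta$. Our hypothesis on $\Gamma$ says that
\[
H(0)=0,\quad\text{and}\quad J:=H'(0)=-\Delta_\Gamma+\partial_\tau^2\log m\ \text{ is invertible.}
\]
In this formula $\Delta_\Gamma$ is the weighted Laplacian of $\Gamma$, and $m$ is evaluated at $\eta=\tau=s=0$.

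In the stretched variables $(t,r)=(\tau,s)/\eps$, the right side of \eqref{eqW} is $\beta f(r,W)$, and
\begin{equation}\label{expand}
\eps^2\cA_\eta=-\Delta_x-\eps\,(e_0\partial_t+e_1r\partial_t^2+e_2\partial_r)-\eps^2\mathcal T,\qquad \beta=1+\eps re_3 .
\end{equation}
Here $e_0=\partial_\tau\log m$, and $\mathcal T$ is a linear combination of $1$, $\nabla_\theta$, $\nabla^2_\theta$, $r\partial_t$ and $r\partial_t\nabla_\theta$. All coefficients, including the $e_i$, are smooth functions of $(\theta,\tau,s)$ and of a jet of $\eta$.

\subsection{Function spaces}
Let $\chi,\tilde\chi$ be cutoffs supported in the tube and equal to $1$ near $\Gamma$, with $\tilde\chi=1$ on $\operatorname{supp}\chi$. Each is the product of an even function of $\tau$ and a function of $s$. Extend $\tau^2+s^2$ to a smooth function which is positive outside the tube and has zero $s$-derivative on $\partial\Omega$. Put
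\[
\varrho=(\eps^2+\tau^2+s^2)^{1/2},\qquad \jx=\varrho/\eps .
\]
Let $\|\psi\|_{j,\sigma}$ be the supremum, over $y\in\overline\Omega$, of $\jx^\sigma$ times the $C^{j,\gamma}$ norm of $\psi$ on the ball of radius $c\varrho(y)$ about $y$, rescaled to unit size. We differentiate families $\psi=\psi_\eps$ along the fields
\begin{equation}\label{fields}
\tilde\chi Y\ \ (Y\text{ a vector field on }\Gamma),\qquad D=\eps\partial_\eps+\tilde\chi\,(\tau\partial_\tau+s\partial_s).
\end{equation}
Where $\tilde\chi=1$, the field $D$ is $\eps\partial_\eps$ at fixed $(\theta,x)$. We use three spaces of families.
\begin{itemize}
\item $\psi\in\cY_\sigma$ if $\psi$ and each of its iterated derivatives along \eqref{fields} is bounded in $\|\cdot\|_{0,\sigma}$ as $\eps\to0$.
\item $\psi\in\cX_\sigma$ if the same holds for $\|\cdot\|_{2,\sigma}$, and $\partial_s\psi=0$ on $\partial\Omega$.
\item A family of functions on $\Gamma$ is in $\cC$ if each of its iterated derivatives in $\theta$ and $\log\eps$ is bounded.
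\end{itemize}
Since $\eps\jx\le C$, we have $\eps\cY_\sigma\subset\cY_{\sigma+1}$. By \eqref{expand}, for $\eta\in\eps\cC$ and $\psi\in\cX_\sigma$,
\begin{equation}\label{gain}
\eps^2\cA_\eta(\chi\psi)+\chi\Delta_x\psi\in\eps\cY_{\sigma+1},\qquad \chi\,\eps^2\cA_\eta\psi+\Delta_x(\chi\psi)\in\eps\cY_{\sigma+1}.
\end{equation}
Since $Z=O(|x|^{-3})$, the projection $\Pi F=\int_{\R^4}\chi FZ\,dx$ maps $\cY_2$ into $\cC$.

The operator $\cA$ satisfies Schauder estimates up to the boundary on functions with $\partial_s\psi=0$ there. Indeed, writing $s=|s'|$ with $s'\in\R^3$ makes $\cA$ uniformly elliptic on a neighborhood of $\partial\Omega$ in $\partial\Omega\times\R^3$, with Lipschitz leading coefficients. The term containing $(\partial_s\log m)\partial_s$ is of lower order, because $\partial_s\psi\in C^{0,\gamma}$ whenever $\psi\in C^{1,\gamma}$ is radial in $s'$.

\begin{lem}\label{parametrix}
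Let $\mathcal L=\eps^2\cA-V$. If $F\in\cY_3$ and $\Pi F\in\eps\cC$, then there is $\psi\in\cX_1$ with $\mathcal L\psi-F\in\eps\cY_3$.
\end{lem}

\begin{proof}
We first solve $\eps^2\cA\psi_1=F$. This is a Dirichlet problem for $-\Delta-\lambda$, with unknown $\varphi_1\psi_1$. We have $-\Delta_x\jx^{-1}\ge\jx^{-3}$. So, by \eqref{expand}, $\eps^2\cA\jx^{-1}$ is at least $\frac12\jx^{-3}$ where $\varrho$ is below a fixed constant, and it is $O(\eps^3)$ elsewhere. As $\kappa>0$, for large $C_0$ the function $\mathcal B=\jx^{-1}+C_0\eps$ satisfies
\begin{equation}\label{barrier}
\eps^2\cA\mathcal B\ge c\jx^{-3},\qquad 0<\mathcal B\le C\jx^{-1}.
\end{equation}
The maximum principle and the Schauder estimates give $\|\psi_1\|_{2,1}\le C\|F\|_{0,3}$. The flows of the fields \eqref{fields} preserve the boundary condition. Their iterated commutators with $\eps^2\cA$ are bounded from $\|\cdot\|_{2,1}$ to $\|\cdot\|_{0,3}$. Taking difference quotients along the flows, we get $\psi_1\in\cX_1$ by induction on the number of derivatives.

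Next, by \eqref{gain} and the hypothesis on $\Pi F$,
\[
\int_{\R^4}V\psi_1Z\,dx=-\int_{\R^4}\Delta_x(\chi\psi_1)Z\,dx\in\Pi F+\eps\cC=\eps\cC .
\]
Thus $a=\int V\psi_1Z\big/\int VZ^2$ belongs to $\eps\cC$. For each $\theta$ we solve
\[
(-\Delta_x-V)\psi_2=V(\psi_1-aZ)\quad\text{in }\R^4 .
\]
The solution operator does not depend on $\theta$ or $\eps$, and the right side is supported in a fixed ball. Hence $\tilde\chi\psi_2\in\cX_2$. By \eqref{gain}, the function $\psi=\psi_1+\chi\psi_2$ satisfies $\mathcal L\psi\in F-aVZ+\eps\cY_3=F+\eps\cY_3$.
\end{proof}

\subsection{Straightening the free boundary}
By Proposition \ref{profile}(a), there is a smooth vector field on $\R^4$ which is transversal to $\{U=1\}$ and parallel to $\partial_t$ near $\{r=0\}$. We take it to respect the symmetries of $U$. The derivative of $U$ along this field is of class $C^{2,\gamma}$. Dividing by that derivative and cutting off, we get a compactly supported $C^{2,\gamma}$ field $X$, parallel to $\partial_t$ near $\{r=0\}$, such that
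\[
X\cdot\nabla U\in C^{2,\gamma},\qquad X\cdot\nabla U=1\ \text{ near }\{U=1\}.
\]
For $\phi\in\eps\cX_1$, define a diffeomorphism $\Psi_\phi$ and a function $W_\phi$ by
\[
\Psi_\phi(\theta,x)=(\theta,x-\phi X),\qquad W_\phi\circ\Psi_\phi=\chi U+(1-X\cdot\nabla U)\phi .
\]
The error of $W_\phi$, read in the straightened coordinates, is
\[
\cF(\phi,\eta)=\big[\eps^2\cA_\eta W_\phi-\beta f(r,W_\phi)\big]\circ\Psi_\phi .
\]

Fix a ball $B\subset\R^4$ containing $\operatorname{supp}X$ and $\{U\ge\frac12\}$. Outside $\Gamma\times B$, we simply have $\cF=\eps^2\cA_\eta(\chi U+\phi)$. Inside, $W_\phi\circ\Psi_\phi$ equals $U$ near $\{U=1\}$, and $r\circ\Psi_\phi$ equals $r$ near $\{r=0\}$. So the singularities of $f$ do not move with $\phi$. The chain rule therefore gives the following property.

\smallskip
\noindent(S) \emph{The function $\cF(\phi,\eta)(\theta,\cdot)\in C^{0,\gamma}(\overline B)$ depends smoothly on $\theta$, $\eps$, a jet of $\eta$ at $\theta$, and the functions $\nabla_\theta^i\phi(\theta,\cdot)\in C^{2,\gamma}(\overline B)$, $i\le2$. At $\eps=0$ it depends only on $\phi(\theta,\cdot)$, it vanishes for $\phi=0$, and its differential there is $-\Delta_x-V$.}
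\smallskip

The last assertion holds because the derivative of $W_\phi$ at $\phi=0$, in the direction $\psi$, is $(1-X\cdot\nabla U)\psi+\psi X\cdot\nabla U=\psi$.

\begin{lem}\label{increments}
Let $\phi\in\eps\cX_1$, $\eta\in\eps\cC$ and $c_0=\int_{\R^4}Z^2$.
\begin{enumerate}
\item[(i)] $\cF(0,0)\in\eps\cY_3$ and $\Pi\cF(0,0)\in\eps^2\cC$.
\item[(ii)] If $\zeta\in\eps^{j-1}\cC$, $j\ge2$, then $G=\cF(\phi,\eta+\zeta)-\cF(\phi,\eta)$ belongs to $\eps^j\cY_3$, and $\Pi G\in-\eps c_0J\zeta+\eps^{j+1}\cC$.
\item[(iii)] If $\psi\in\eps^j\cX_1$, $j\ge1$, then $\cF(\phi+\psi,\eta)-\cF(\phi,\eta)\in\mathcal L\psi+\eps^{j+1}\cY_3$.
\end{enumerate}
\end{lem}

\begin{proof}
Freezing the coefficients of \eqref{expand} at $\tau=s=0$ gives
\begin{equation}\label{first}
\cF(0,\eta)=-\eps\chi\big(H(\eta)Z+S(\eta)\big)+\eps^2R(\eta).
\end{equation}
Here $S=e_1rU_{tt}+e_2U_r+e_3rf(r,U)$ is even in $t$, and $\chi S\in\cY_3$. The remainder $R$ and its derivatives with respect to $\eta$ are in $\cY_2$. Since $Z$ is odd, $\Pi(\chi S)=0$. This proves (i), because $H(0)=0$.

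The derivative of $\cF(\phi,\eta)-\cF(0,\eta)$ with respect to $\eta$ maps $\cC$ into $\eps^2\cY_2$. On $\Gamma\times B$ this follows from (S). In the rest of the tube it follows from \eqref{expand}, where $\eta$ enters only terms that map $\cX_1$ into $\eps\cY_2$. Outside the tube $\jx\simeq\eps^{-1}$, and it is immediate. Together with \eqref{first}, this gives
\[
G\in-\eps\chi\big((H(\eta+\zeta)-H(\eta))Z+S(\eta+\zeta)-S(\eta)\big)+\eps^{j+1}\cY_2 .
\]
Now $H(\eta+\zeta)-H(\eta)\in J\zeta+\eps^j\cC$ and $\Pi(\chi Z)\in c_0+\eps\cC$. This proves (ii).

On $\Gamma\times B$, assertion (iii) is Taylor's formula applied to (S). Elsewhere it holds because $\cF$ is affine in $\phi$ and $\eps^2(\cA_\eta-\cA)$ maps $\cX_1$ into $\eps\cY_3$.
\end{proof}

\subsection{The approximate solution}

\begin{pro}\label{approx}
For every integer $M\ge2$, there are $\phi\in\eps\cX_1$ and $\eta\in\eps\cC$ such that $\cF(\phi,\eta)\in\eps^M\cY_3$.
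\end{pro}

\begin{proof}
Apply Lemma \ref{parametrix} to $-\eps^{-1}\cF(0,0)$. By Lemma \ref{increments}(i) and (iii), this settles the case $M=2$, with $\eta=0$.

Suppose that $\cF(\phi,\eta)\in\eps^j\cY_3$ with $j\ge2$. Put $\zeta=(\eps c_0)^{-1}J^{-1}\Pi\cF(\phi,\eta)$, which is in $\eps^{j-1}\cC$. By Lemma \ref{increments}(ii), the family $F=-\eps^{-j}\cF(\phi,\eta+\zeta)$ satisfies the hypotheses of Lemma \ref{parametrix}. With $\psi$ from that lemma, Lemma \ref{increments}(iii) gives $\cF(\phi+\eps^j\psi,\eta+\zeta)\in\eps^{j+1}\cY_3$.
\end{proof}

From now on $M\ge3$, the pair $(\phi,\eta)$ is given by Proposition \ref{approx}, and
\[
W=W_\phi,\qquad \mathcal E=\cF\circ\Psi_\phi^{-1}=O(\eps^M\jx^{-3}),\qquad V_\eps=\beta f_U(r,W).
\]
Constants may depend on $M$. The definition of $W_\phi$ gives $V_\eps=V+O(\eps^\gamma)$. On $\operatorname{supp}\chi$ it also gives
\begin{equation}\label{West}
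|\nabla_x^j(W-U)|\le C\varrho^\gamma\jx^{-2-j}\ \ (j\le2),\qquad |\nabla_\theta\nabla_x^jW|\le C\varrho\jx^{-2-j}\ \ (j\le1),
\end{equation}
as well as $|\nabla_\theta^2W|\le C\jx^{-2}$.

\section{Linear analysis}\label{seclin}

Normalize the measure by $d\bar\mu=4\pi\eps^{-4}d\mu$, so that $d\bar\mu=m\,d\theta\,dx$ in the tube, with $m=1+O(\varrho)$. On the space of functions $\psi$ with $\varphi_1\psi\in H_0^1(\Omega)$, consider the forms
\[
\fa(\psi,\zeta)=\eps^2\!\int\big(\langle\nabla\psi,\nabla\zeta\rangle_g+\kappa\omega^{-2}\psi\zeta\big)\,d\bar\mu,\qquad \fb(\psi,\zeta)=\int V_\eps\psi\zeta\,d\bar\mu .
\]
The linearization of \eqref{eqW} at $W$ corresponds to $\fa-\fb$. Let $\nu_1(\eps)\le\nu_2(\eps)\le\cdots$ be the eigenvalues of $\fa=\nu\fb$. We must keep them away from $1$. The positive supersolution in \eqref{barrier} yields the Hardy inequality
\begin{equation}\label{hardy}
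\int\jx^{-2}\psi^2\,d\bar\mu\le C\fa(\psi,\psi).
\end{equation}
In this section, $\|\cdot\|$ is the norm of $L^2(\Gamma)$ or of $L^2(\Gamma\times\R^4)$, and $\ell=|\log\eps|$.

\subsection{Resonant eigenfunctions oscillate along $\Gamma$}

\begin{lem}\label{oscillate}
There is $\delta\in(0,\gamma/2)$ with the following property. Let $\psi$ be an eigenfunction with $\fa(\psi,\psi)=1$ and eigenvalue $\nu$, where $|\nu-1|\le\eps^3$. Then
\begin{gather}
\int\varrho^{2\delta}\big(|\eps\nabla\psi|^2+\jx^{-2}\psi^2\big)\,d\bar\mu\le C\eps^{2\delta},\label{decay}\\
\Theta:=\|\eps\nabla_\theta(\tilde\chi\psi)\|^2\ge c\,\ell^{-3/2}.\label{Theta}
\end{gather}
\end{lem}

\begin{proof}
\emph{Step 1: decay.} Test the eigenvalue equation with $\jx^{2\delta}\psi$, and put $\psi_\delta=\jx^\delta\psi$. By \eqref{hardy},
\[
\fa(\psi_\delta,\psi_\delta)\le\nu\fb(\psi_\delta,\psi_\delta)+C\delta^2\fa(\psi_\delta,\psi_\delta).
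\]
The first term on the right is bounded, since $V_\eps$ is supported in $\{|x|\le C\}$. For small fixed $\delta$ we get $\fa(\psi_\delta,\psi_\delta)\le C$. Using \eqref{hardy} again, we obtain \eqref{decay}.

\emph{Step 2: all modes except the translation.} Let $Z_1=O(\jx^{-2})$ be the eigenfunction for $\nu_1^*$. For each $\theta$, decompose
\[
\psi'=\tilde\chi\psi=a_0(\theta)Z+\xi,\qquad \xi=a_1(\theta)Z_1+\xi',
\]
where $\xi'$ is orthogonal to $VZ$ and $VZ_1$ in $L^2(\R^4)$. Then $\|a_0\|+\|a_1\|\le C$ and $\|\eps\nabla a_1\|^2\le C\Theta$. Consider the model form
\[
Q(\psi',\zeta)=\iint\big(\nabla_x\psi'\cdot\nabla_x\zeta+\eps^2\nabla_\theta\psi'\cdot\nabla_\theta\zeta-V\psi'\zeta\big)\,d\theta\,dx .
\]
In the tube, the coefficients of $Q$ and of $\fa-\nu\fb$ differ by $O(\varrho^\gamma)$, relative to $|\eps\nabla\cdot|^2+\jx^{-2}|\cdot|^2$. Also $\varrho\ge c$ where $\tilde\chi\neq1$. Hence \eqref{hardy} and \eqref{decay} give
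\[
|Q(\psi',\zeta)|\le C\eps^\delta\fa(\zeta,\zeta)^{1/2}\quad\text{for }\zeta\text{ supported in the tube.}
\]

First take $\zeta=\tilde\chi a_1Z_1$. In $L^2(\R^4)$, the norm of $\tilde\chi Z_1$ is $O(\ell^{1/2})$, and that of $\nabla_x((1-\tilde\chi)Z_1)$ is $O(\eps)$. Therefore
\[
(1-\nu_1^*)\|a_1\|^2\le C\ell^{1/2}(\Theta+\eps^\delta).
\]
Next take $\zeta=\psi'$. By Proposition \ref{profile}(b),
\[
(1-1/\nu_3^*)\|\nabla_x\xi'\|^2\le C\|a_1\|^2+C\eps^\delta .
\]
Together these give
\begin{equation}\label{xi}
\|\nabla_x\xi\|^2\le C\ell^{1/2}(\Theta+\eps^\delta).
\end{equation}

\emph{Step 3: the translation mode.} Here we use the non-degeneracy of $\Gamma$. Let $L=\eps^2\cA_\eta-V_\eps$ and $T=\chi W_t$. Differentiate the identity $\eps^2\cA_\eta W-\beta f(r,W)=\mathcal E$ with respect to $t$, in the sense of distributions. By \eqref{expand} and \eqref{West},
\[
LT=\eps^2\chi\big((\partial_\tau e_0)Z+S'\big)+O(\eps^2\varrho^\gamma\jx^{-3})+\chi\,\partial_t\mathcal E .
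\]
The function $S'$ is obtained from $S$ in \eqref{first} by replacing each $e_i$ with $\partial_\tau e_i$. All coefficients are frozen at $\tau=s=0$.

For $a\in H^2(\Gamma)$, put $|a|_2=|a|+|\nabla a|+|\nabla^2a|$. We have
\[
L(aT)=aLT-\eps^2T\Delta_\mu a-2\eps^2\langle\nabla a,\nabla T\rangle_g,\qquad \Delta_\mu a=\Delta_\Gamma a+O(\varrho|a|_2).
\]
Since $h^{\tau\theta}=O(s)$, the estimates \eqref{West} show that $\langle\nabla a,\nabla T\rangle_g$ is a multiple of $\chi rU_{tt}$, up to $O(\varrho^\gamma\jx^{-3}|a|_2)$. The multiplier depends only on $\theta$ and is $O(|a|_2)$. Consequently
\begin{equation}\label{test}
L(aT)=\eps^2\chi\big((Ja)Z+S_a\big)+\eps^2R_a+a\chi\,\partial_t\mathcal E .
\end{equation}
Here $S_a$ is even in $t$, the function $R_a$ is supported in $\operatorname{supp}\chi$, and
\[
|S_a|\le C\jx^{-3}|a|_2,\qquad |R_a|\le C\varrho^\gamma\jx^{-3}|a|_2 .
\]

Choose $a=J^{-1}a_0$, so that $\|a\|_{H^2}\le C\|a_0\|$. Pair \eqref{test} with $\psi$, which equals $a_0Z+\xi$ on $\operatorname{supp}\chi$. The left side gives $(\nu-1)\fb(\psi,aT)=O(\eps^3\|a_0\|)$. The last term gives $O(\eps^M\|a_0\|)$ after an integration by parts. The other terms, paired with $a_0Z$, give $\eps^2(c_0+O(\eps^\gamma))\|a_0\|^2$, because $S_a$ is even. Paired with $\xi$, they give at most
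\[
C\eps^2\|a_0\|\,\|\jx^{-1}\xi\|\Big(\int_{|x|\le C/\eps}\jx^{-4}dx\Big)^{1/2}\le C\eps^2\ell^{1/2}\|a_0\|\,\|\nabla_x\xi\|,
\]
by Hardy's inequality in $\R^4$. Hence $\|a_0\|\le C\ell^{1/2}\|\nabla_x\xi\|+C\eps$. With \eqref{xi}, this yields
\[
\tfrac12\le\fb(\psi,\psi)\le C\big(\|a_0\|^2+\|\nabla_x\xi\|^2\big)\le C\ell^{3/2}(\Theta+\eps^\delta),
\]
and \eqref{Theta} follows.
\end{proof}

\subsection{Invertibility outside a small set}
In the original variables, our approximate solution and the linearized operator are
\[
u_{ap}=\kappa^{-1}A\varphi_1\,(W\circ\Phi_\eta^{-1}-1),\qquad L_{ap}=-\Delta-\lambda-p(u_{ap})_+^{p-1}.
\]

\begin{pro}\label{invert}
There is an exponent $K_1$, independent of $M$, with the following property. For all $A$ outside a set of finite measure, the Dirichlet problem for $L_{ap}$ is uniquely solvable, and
\[
\|L_{ap}^{-1}F\|_{C^1(\overline\Omega)}\le C\eps^{-K_1}\|F\|_{L^\infty(\Omega)} .
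\]
\end{pro}

\begin{proof}
We first show that
\begin{equation}\label{monotone}
\nu_j'(\eps)\ge1\quad\text{for almost every }\eps\text{ with }|\nu_j(\eps)-1|\le\eps^3 .
\end{equation}
Pull back $\fa$ and $\fb$ by $\Psi_\phi$, and then by the flow of $\tilde\chi(\tau\partial_\tau+s\partial_s)$ at time $\log\eps$. This does not change the eigenvalues, and it produces $C^1$ families of forms on a fixed Hilbert space. Their derivatives $\dot\fa,\dot\fb$ with respect to $\log\eps$ are found by differentiating the coefficients along $D$.

Where $\tilde\chi=1$, the forms are, in the variables $(\theta,x)$,
\[
\iint\big(|\nabla_x\psi|^2+\eps^2|\nabla_\theta\psi|^2\big)\,d\theta\,dx\quad\text{and}\quad\iint V\psi^2\,d\theta\,dx,
\]
up to errors which are $O(\varrho)$ relative to $|\eps\nabla\psi|^2+\jx^{-2}\psi^2$. The $D$-derivatives of the errors obey the same bound, because $\phi\in\eps\cX_1$ and $\eta\in\eps\cC$. For $\fb$ we use that the free boundary has been straightened: $V_\eps\circ\Psi_\phi$ is $V$ times a factor $1+O(\eps)$, whose $D$-derivative is $O(\eps)$. Where $\tilde\chi\ne1$, we have $\varrho\ge c$ and the derivatives are $O(1)$ in the same sense. So, for an eigenfunction as in Lemma \ref{oscillate}, estimate \eqref{decay} gives
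\[
\dot\fa=2\Theta+O(\eps^\delta),\qquad\dot\fb=O(\eps^\delta).
\]
By the min-max formula, each $\nu_j$ is locally Lipschitz. At its points of differentiability, $\eps\nu_j'=\nu_j(\dot\fa-\nu_j\dot\fb)$, evaluated at one of the normalized eigenfunctions. Thus \eqref{Theta} gives $\eps\nu_j'\ge c\ell^{-3/2}$, which proves \eqref{monotone}.

Fix $K>N+\frac{2p}{p-1}$, and consider a dyadic interval $I=[e,2e]$. By \eqref{monotone}, the set of $\eps\in I$ with $|\nu_j(\eps)-1|\le\eps^K$ has measure at most $Ce^K$. Since $V_\eps\le C$, comparison with the Dirichlet Laplacian gives $\nu_j\ge c\eps^2j^{2/N}$. So at most $Ce^{-N}$ indices $j$ are relevant. Finally, $|dA/d\eps|\le Ce^{-2p/(p-1)}$ on $I$. Summing over the dyadic intervals, we find that
\[
|\nu_j-1|>\eps^K\quad\text{for all }j,
\]
for all $A$ outside a set of finite measure. We include in this set the bounded interval of those $A$ for which $\eps$ is not small.

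For the remaining values of $A$, the inverse of $L_{ap}$ has norm at most $C\eps^{-K}$ from $H^{-1}$ to $H_0^1$. The potential of $L_{ap}$ is $O(\eps^{-2})$. A number of applications of the $W^{2,q}$ estimates, depending only on $N$, gives the assertion.
\end{proof}

\section{Existence of solutions}\label{secex}

\begin{proof}[Proof of Theorem \ref{layer}]
Let $A$ be as in Proposition \ref{invert}. The function $u=u_{ap}+v$ solves \eqref{eq} if and only if $v=L_{ap}^{-1}(\mathcal E_{ap}+\mathcal N(v))$, where
\begin{align*}
\mathcal E_{ap}&=\Delta u_{ap}+\lambda u_{ap}+(u_{ap})_+^p-A\varphi_1,\\
\mathcal N(v)&=(u_{ap}+v)_+^p-(u_{ap})_+^p-p(u_{ap})_+^{p-1}v .
\end{align*}
Proposition \ref{approx} gives $|\mathcal E_{ap}|\le CA\eps^{M-2}$. Also $|u_{ap}|\le CA$, and $z\mapsto z_+^{p-1}$ is locally $\gamma$-H\"older. Hence there is $K_2$, independent of $M$, such that
\[
\|\mathcal E_{ap}\|_\infty\le C\eps^{M-K_2},\qquad \|\mathcal N(v)-\mathcal N(v')\|_\infty\le C\eps^{\gamma M/2-K_2}\|v-v'\|_\infty
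\]
whenever $\|v\|_\infty,\|v'\|_\infty\le\eps^{M/2}$. Fix $M$ with $\gamma M/2>K_1+K_2+1$. Then the fixed point map is a contraction of the ball of radius $\eps^{M/2}$ in $\{v\in C^1(\overline\Omega):v|_{\partial\Omega}=0\}$. Its fixed point gives a classical solution $u$.

The potentials of the linearizations at $u$ and at $u_{ap}$ differ by $O(\eps^{K_1+1})$, so $u$ is non-degenerate. Finally, $|v|\le C\eps^{M/2}\varphi_1$, and therefore
\[
u=\kappa^{-1}A\varphi_1\big((\chi U)\circ\Phi_\eta^{-1}-1+O(\eps)\big)\quad\text{uniformly in }\Omega .
\]
We know that $U(0)>1$, that $U\to0$ at infinity, and that $\eta=O(\eps)$. Hence $\{u>0\}$ is at Hausdorff distance $O(\eps)$ from $\Gamma$.
\end{proof}

\section{Proof of the main result}\label{secmain}

\subsection{Smooth domains}
The next lemma adapts White's bumpy metrics theorem \cite{White}. The difference is that we may perturb only the domain, on which the weight depends non-locally.

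\begin{lem}\label{bumpy}
Let $N\ge3$. In a generic smooth domain, all critical hypersurfaces are non-degenerate.
\end{lem}

\begin{proof}
Let $\Gamma$ be critical for the embedding $\iota$. Its weighted mean curvature is a positive multiple of $H_\Gamma+\frac4{p+1}\partial_{\mathbf n}\log b$. Here $\mathbf n$ is the unit normal of $\Gamma$ in $\partial\Omega$, and $H_\Gamma$ is the usual mean curvature. Move $\partial\Omega$ with outward normal speed $\xi$. By Hadamard's formulas, the derivative $\varphi'$ of $\varphi_1$ solves
\[
(\Delta+\lambda_1)\varphi'=-\lambda_1'\varphi_1\ \text{ in }\Omega,\qquad\varphi'=b\xi\ \text{ on }\partial\Omega .
\]
So the derivative of $\log b$ is $-P_1\xi$, where $P_1$ is a first order pseudodifferential operator with the principal symbol of the Dirichlet-to-Neumann map. The derivatives of $H_\Gamma$ and $\mathbf n$ involve at most first derivatives of $\xi$.

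Let $Y\not\equiv0$ be a normal field in the kernel of the second variation, extended smoothly to $\partial\Omega$. The derivative of the first variation $\mathcal W'(\Gamma)Y$ is $\int_\Gamma(P\xi)\,d\theta$, where $P=-\frac4{p+1}YP_1$ modulo operators of order one. This operator is elliptic at the conormal directions of $\Gamma$ over the points where $Y\ne0$. These directions lie in the wave front set of the measure $d\theta$ on $\Gamma$. Therefore $P^*(d\theta)\neq0$, and the derivative is non-zero for some $\xi$.

The kernel has finite dimension, and it coincides with the cokernel. So there are finitely many smooth maps $X_i:\overline\Omega_0\to\R^N$ such that
\[
(z,\eta)\mapsto H\Big(\iota+\sum z_iX_i,\eta\Big)\in C^{0,\gamma}(\Gamma),\qquad\eta\in C^{2,\gamma}(\Gamma),
\]
has surjective differential at $(0,0)$. Here $H(\iota',\eta)$ is the weighted mean curvature of the graph of $\eta$ for the embedding $\iota'$. Surjectivity persists for $|z|,\|\eta\|<2\rho$, with some $\rho>0$, when $\iota$ is replaced by any $\iota'$ in a neighborhood $\mathcal U$ of $\iota$. For such $\iota'$, the zero set is a manifold with the same dimension as the space of parameters $z$. By Sard's theorem applied to its projection, for almost every $z$ all zeros $\eta$ are non-degenerate.

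It follows that the set of $\iota'\in\mathcal U$ having a degenerate critical graph with $\|\eta\|\le\rho$ has empty interior. By elliptic regularity it is closed in $\mathcal U$. The space of all pairs $(\iota,\Gamma)$ with $\Gamma$ critical is second countable. So it is covered by countably many neighborhoods of the kind just considered, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
The functional $\mathcal W$ is the area for the smooth metric on $\partial\Omega$ obtained by multiplying the induced one by $b^{8/((p+1)(N-2))}$. Song's theorem \cite[Thm.~1]{Song} states that every closed Riemannian manifold of dimension between $3$ and $7$ contains infinitely many smoothly embedded closed minimal hypersurfaces. Thus, for $4\le N\le8$, there are infinitely many critical hypersurfaces $\Gamma_1,\Gamma_2,\dots$.

The same holds in our case $N=3$. Indeed, a closed orientable surface of positive genus has infinitely many free homotopy classes of essential simple closed curves. A shortest curve in such a class is an embedded geodesic \cite{FHS}.

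By Lemma \ref{bumpy}, for a generic domain all the $\Gamma_k$ are non-degenerate. The positivity sets in Theorem \ref{layer} converge to the respective hypersurfaces. So we can choose an increasing sequence $A_k$ with two properties. First, for $A\ge A_k$, the solutions associated with $\Gamma_1,\dots,\Gamma_k$ are distinct whenever they are defined. Second, $E_k=E_{\Gamma_k}\cap[A_k,\infty)$ has measure at most $2^{-k}$. With $E=\bigcup_kE_k$, we have $n(A)\ge k$ for all $A\ge A_k$ outside $E$.
\end{proof}

\subsection{Domains of class $C^{1,\alpha}$}
In this topology, critical hypersurfaces can be created by small perturbations.

\begin{lem}\label{grooves}
Let $N\ge3$, $0<\alpha<1$ and $k\in\mathbb N$. Every smooth domain is a $C^{1,\alpha}$ limit of smooth domains with at least $k$ non-degenerate critical hypersurfaces.
\end{lem}

\begin{proof}
Take $k$ disjoint small geodesic spheres in $\partial\Omega$, and let $\tau$ now be the signed distance to them in the induced metric. Fix an even function $0\le\vartheta\in C_c^\infty(-1,1)$, $\vartheta\not\equiv0$, and a large constant $\Lambda$. Obtain $\Omega_w\subset\Omega$ by pushing the boundary inwards by $\Lambda w^2\vartheta(\tau/w)$. As $w\to0$, these domains converge to $\Omega$ in $C^{1,\alpha}$, and their curvatures stay bounded.

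Testing with $(\varphi_1-Cw^2)_+$ shows that $0\le\lambda_1(\Omega_w)-\lambda_1\le Cw^2$. Let $\varphi^w$ be the orthogonal projection of $\varphi_1$ on the first eigenspace of $\Omega_w$, and put $\psi_w=w^{-2}(\varphi_1-\varphi^w)$. Then $(\Delta+\lambda_1)\psi_w$ and the boundary values of $\psi_w$ are bounded. Moreover, $\psi_w$ is orthogonal to $\varphi^w$, and $\lambda_2(\Omega_w)\ge\lambda_2(\Omega)>\lambda_1$. Hence $\psi_w$ is bounded in $L^2$, and then in $L^\infty$.

Dilate by $1/w$ about a point of one of the spheres. The functions $\psi_w$ converge, locally in $C^2$ up to the boundary, to the bounded harmonic function in a half-space with boundary values $\Lambda b\,\vartheta(t)$. This is $\Lambda b\,\hat\vartheta(t,r)$, where $\hat\vartheta$ is the Poisson integral of $\vartheta$ in $\mathbb H$. So, on the strips $\{|\tau|\le w\}$, the function $b_w=|\nabla\varphi^w|$ converges uniformly to $b$ and has bounded gradient. Furthermore,
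\[
\partial_\tau\log b_w=\partial_\tau\log b-\Lambda\,\hat\vartheta_{tr}(\tau/w,0)+o(1).
\]
For $|t|\ge1$ we have $\hat\vartheta_r(t,0)=\frac1\pi\int\vartheta(t')(t-t')^{-2}dt'$, which is strictly decreasing in $|t|$. Therefore, if $\Lambda$ is large and $w$ is small, each strip has strictly mean convex boundary for the weighted area. By Lemma \ref{bumpy}, we can perturb $\Omega_w$ slightly in $C^\infty$, keeping all these properties, so that all its critical hypersurfaces are non-degenerate.

In each strip, minimize $\mathcal W$ among the integral cycles homologous to the central sphere. By mean convexity, the minimizer lies in the interior of the strip and is stationary. As a varifold in $\R^N$, it thus has mean curvature bounded independently of $w$. As $w\to0$, it converges to the sphere as a current. By minimality its mass converges too, so it converges as a varifold, with multiplicity one. By Allard's regularity theorem \cite[Ch.~5]{Simon}, for small $w$ it is a smooth graph over the sphere. This gives $k$ disjoint critical hypersurfaces.
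\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Let $\mathcal O_k$ be the set of embeddings with $\lambda_1>\lambda$ for which \eqref{eq} has at least $k$ non-degenerate bounded solutions for some $A>k$. By Lemma \ref{grooves} and Theorem \ref{layer}, this set is dense among the embeddings with $\lambda_1>\lambda$.

It is also open. After pulling back to $\Omega_0$, problem \eqref{eq} is a divergence form equation whose coefficients depend continuously on $\iota$ in $C^0(\overline\Omega_0)$. The function $\varphi_1$ depends continuously on $\iota$ in $L^q$, where we fix $q>N$. At a non-degenerate solution, the linearization is an isomorphism from $W_0^{1,q}$ to $W^{-1,q}$. So the solution persists, and stays non-degenerate, by the implicit function theorem. The residual set $\bigcap_k\mathcal O_k$ has the required property.
\end{proof}

\appendix
\section{Existence and non-degeneracy of the profile}\label{app}

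\begin{proof}[Proof of Proposition \ref{profile}]
Up to a constant factor, $v\mapsto v/r$ is an isometry from $\dot H_0^1(\mathbb H)$ onto our space $\dot H^1(\R^4)$, and $\Delta_x(v/r)=r^{-1}\Delta v$. We use both descriptions.

\emph{Step 1: existence.} Hardy's inequality, combined with the Sobolev inequality on Whitney squares, gives
\begin{equation}\label{HS}
\int_{\mathbb H}r^{-2}|v|^q\le C_q\|\nabla v\|_{L^2}^q,\qquad q\ge2 .
\end{equation}
Since $(v-r)_+^{p+1}\le r^{-2}|v|^{p+3}$, the functional
\[
I(v)=\frac12\int_{\mathbb H}|\nabla v|^2-\frac1{p+1}\int_{\mathbb H}(v-r)_+^{p+1}
\]
is of class $C^2$ on $\dot H_0^1(\mathbb H)$. If $v_+\ne0$, the ray through $v$ meets the Nehari manifold exactly once, at the maximum of $I$ on the ray. On that manifold, $I(v)\ge\frac{p-1}{2(p+1)}\|\nabla v\|_{L^2}^2\ge c$. By Steiner symmetrization, there is a minimizing sequence $v_n\ge0$ on it which is even and non-increasing in $|t|$. Let $v_n\rightharpoonup v$.

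We claim that $\int(\sigma v_n-r)_+^{p+1}\to\int(\sigma v-r)_+^{p+1}$ for each $\sigma>0$. Outside the strip $\{\rho<r<1/\rho\}$, the integrand is at most $C\rho^2r^{-2}(v_n^{p+1}+v_n^{p+5})$, so \eqref{HS} applies. Inside the strip, monotonicity in $|t|$ gives compactness in $L^{p+1}$. This proves the claim.

If $v$ were zero, then $I(v_n)\ge I(\sigma v_n)\ge c\sigma^2-o(1)$ for every $\sigma$, which is impossible. Also $I(\sigma v)\le\lim I(v_n)$ for every $\sigma$. So a multiple of $v$, which we call $v$ again, minimizes $I$ on the Nehari manifold. It is a positive solution of \eqref{limit} with Morse index at most one.

Put $y=v-r$ and $U=v/r$. By \eqref{HS}, $y_+\in L^q$ for all $q\in[1,\infty)$. Since $-\Delta y_+\le y_+^p$, the function $y_+$ is bounded. Then $-\Delta_xU\le CU$ and $U\in L^4(\R^4)$, so $U\to0$ at infinity. Thus $U$ is the Newtonian potential of a compactly supported H\"older function. It follows that $U\in C^{2,\gamma}$ and
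\[
U=c|x|^{-2}+O(|x|^{-3}),\qquad c>0,
\]
with corresponding expansions for the derivatives. The strong maximum principle and Hopf's lemma, applied to $Z=U_t$, give $U_t<0$ for $t>0$ and $U_{tt}<0$ for $t=0$. The eigenfunction $Z$ changes sign and the Morse index is at most one, so $\nu_1^*<1=\nu_2^*$.

\emph{Step 2: the boundary trace.} Let $w(t)=y_r(t,0)=U(t,0)-1$. Multiplying \eqref{limit} by $y_r$ and integrating over $\mathbb H$ gives $\int_\R(w^2-1)\,dt=0$. Since $w>-1$ and $w$ decreases in $|t|$, it follows that $w(0)>1$, an inequality also observed in \cite{ACJSW}. In particular,
\begin{equation}\label{trace}
w(t)^2<w(0)^2\quad\text{for }t\ne0 .
\end{equation}

\emph{Step 3: the level set.} Suppose that $U=1$ and $\nabla U=0$ at some point. By Steps 1 and 2, this point is $(0,r_0)$ with $r_0>0$. There $y=0$, $\nabla y=0$, $\Delta y=0$ and $y_{tt}<0$, so $y_{rr}>0$. Hence $y$ takes positive values on both sides of the line $\{r=r_0\}$, while $y\le0$ on that line. The two parts $y_1,y_2$ of $y_+$ have disjoint supports and satisfy $I''(v)(y_i,y_i)=-(p-1)\int y_i^{p+1}<0$. This contradicts the bound on the Morse index, and (a) is proved.

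\emph{Step 4: the kernel.} Since $Z$ has one sign in $\{t>0\}$, the odd solutions of $(-\Delta_x-V)\phi=0$ in $\dot H^1$ are its multiples. Suppose that $\phi\ne0$ is an even solution.

We first derive two identities. By the scaling invariance of $-\Delta y=y_+^p$,
\[
(-\Delta_x-V)\Big(\frac{p+1}{p-1}U+x\cdot\nabla U\Big)=-\frac{p+1}{p-1}V .
\]
Pairing with $\phi$ gives $\int_{\R^4}V\phi=0$. The first moments of $V\phi$ vanish by symmetry, so $\phi=O(|x|^{-4})$. Next, both $y_r$ and $r\phi$ solve $-\Delta z=Vz$ in $\mathbb H$. Green's formula gives
\begin{equation}\label{green}
\int_0^\infty w(t)\,\phi(t,0)\,dt=0 .
\end{equation}

For $t>0$, put $q(t)=\phi(t,0)/|Z(t,0)|$. Then $q(t)\to0$ as $t\to\infty$, because $|Z(t,0)|\simeq t^{-3}$. We claim that $q$ is monotone. Otherwise there is $\sigma\ne0$ such that $q-\sigma$ has alternating signs at three points $0<t_1<t_2<t_3$. The same is then true of the trace of $\psi=\phi+\sigma Z$ on $\{r=0\}$. This trace has opposite signs near $t=+\infty$ and $t=-\infty$, where $\sigma Z$ dominates. Adding a point near one of the two ends, we find four points of $\partial\mathbb H$ at which the signs of $\psi$ alternate.

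On the other hand, $r\psi$ is a second eigenfunction. By Courant's theorem it has only two nodal domains in $\mathbb H$. So the first and third points can be joined in one nodal domain, and the second and fourth in the other. The two paths must cross, which is absurd. This proves the claim.

Changing the sign of $\phi$ if necessary, we may assume that $q$ is non-negative and non-increasing. It is not identically zero, since otherwise $r\phi$ would have zero Cauchy data on $\partial\mathbb H$. For $0<\sigma<\sup q$, write $\{q>\sigma\}=(0,t_\sigma)$. As $|Z(t,0)|=-w'(t)$, Fubini's theorem and \eqref{trace} give
\[
\int_0^\infty w(t)\,\phi(t,0)\,dt=-\int_0^\infty q\,ww'\,dt=\frac12\int_0^{\sup q}\big(w(0)^2-w(t_\sigma)^2\big)\,d\sigma>0 .
\]
This contradicts \eqref{green}. Hence the eigenvalue $1$ is simple, and (b) is proved.
\end{proof}

\end{document}
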